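\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\bj}{\mathbf{j}}

\title[The constant in the crossing lemma]{Second-order structure of crossing counts and the constant in the crossing lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa(n,e)$ be the least number of crossings in a plane drawing of a graph with $n$ vertices and at least $e$ edges. It is known that $\kappa(n,e)n^2/e^3$ converges to a positive constant $C$ when $n\ll e\ll n^2$. Joining nearby pairs of uniformly scattered points gives $C\le 8/(9\pi^2)=0.09006\ldots$, and Czabarka, Singgih, Sz\'ekely and Wang asked whether equality holds. It is proved here that it does not: $C<0.08999$. It is also proved that $8/(9\pi^2)$ can be beaten with straight edges, and that the corresponding construction on the sphere fails to be optimal at every edge density strictly between $0$ and $1$. The crossing count is treated as a $U$-statistic. At the uniform distribution its Hoeffding projection is constant, and the quadratic form that remains has negative directions.
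\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Crossings in the midrange}
Among all simple graphs with $n$ vertices and at least $e$ edges, and all drawings of them in the plane, let $\kappa(n,e)$ be the smallest possible number of crossings. Let $\bar\kappa(n,e)$ be the same minimum for drawings with straight edges. The \emph{crossing lemma} of Ajtai, Chv\'atal, Newborn and Szemer\'edi \cite{acns} and of Leighton \cite{leighton} says that $\kappa(n,e)$ is at least a constant multiple of $e^3/n^2$ when $e\ge 4n$. Erd\H{o}s and Guy \cite{erdos-guy} had conjectured that there is an asymptotic constant, and Pach, Spencer and T\'oth \cite{pst} proved this: there exists $C>0$ such that
\begin{equation}\label{eq:pst}
\frac{\kappa(n,e)\,n^2}{e^3}\longrightarrow C
\qquad\text{as}\quad e/n\to\infty \quad\text{and}\quad e/n^2\to 0 .
\end{equation}
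We shall call this the \emph{midrange limit}. The number $C$ is known as the \emph{midrange crossing constant}, and no version of the crossing lemma can have a larger constant.

The lower bound for $C$ has been raised several times \cite{pach-toth,prtt,ackerman}, and B\"ungener and Kaufmann \cite{bk} brought it to $1/27.48$. The best upper bound known to us is still the one given by the 1997 construction of Pach and T\'oth \cite{pach-toth} (with the value as corrected in \cite{prtt}):
\begin{equation}\label{eq:pt}
C\le \frac{8}{9\pi^2}=0.090063\ldots .
\end{equation}
In this construction the vertices are spread evenly over a square, and two vertices are joined by a segment when their distance is below a threshold. Czabarka, Singgih, Sz\'ekely and Wang \cite{cssw} obtained the same value from Moon's random drawings on the sphere \cite{moon}, and asked whether \eqref{eq:pt} is an equality. Our main result answers this question.

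\begin{theorem}\label{theorem:main}
The midrange crossing constant is strictly smaller than $8/(9\pi^2)$. In fact
\[
C\le \frac{27\,921\,933}{677^3}<0.08999 .
\]
\end{theorem}

The numerical gain is small, and the value of $C$ remains unknown. What the theorem settles is that evenly spread vertices do not give the extremal drawings. The drawings in its proof have bent edges, but the qualitative conclusion does not depend on this.

\begin{theorem}\label{theorem:straight}
There is a constant $\bar C<8/(9\pi^2)$ such that, in the midrange limit,
\[
\limsup\frac{\bar\kappa(n,e)\,n^2}{e^3}\le \bar C .
\]
\end{theorem}

\subsection{Crossings in dense graphs}
Choose $n$ points independently and uniformly on the unit sphere, and join two of them by the shorter great-circle arc whenever their distance is at most $t$. About a fraction $p=\sin^2(t/2)$ of the pairs are joined, and the number of crossings is asymptotic to
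\[
\frac{(\sin t-t\cos t)^2}{64\pi^2}\,n^4 .
\]
This is the family used in \cite{cssw}. As $t\to0$ it yields \eqref{eq:pt}. At $t=\pi$ it is Moon's drawing of the complete graph, whose $n^4/64$ crossings match Hill's drawing \cite{harary-hill} asymptotically. One might therefore expect the family to be optimal throughout. The next theorem shows that it can be optimal only at the endpoint.

\begin{theorem}\label{theorem:dense}
Let $0<t<\pi$ and $p=\sin^2(t/2)$. Then
\[
\limsup_{n\to\infty}\frac{\kappa\bigl(n,p\binom n2\bigr)}{n^4}
<\frac{(\sin t-t\cos t)^2}{64\pi^2}.
\]
\end{theorem}

\subsection{The method}
Our starting point is an idea from Lalley's study \cite{lalley} of geodesics on negatively curved surfaces. He writes the self-intersection count as a $U$-statistic, and observes that for Liouville measure the Hoeffding projection of the intersection kernel is constant \cite[Lemma 2.2]{lalley}. The linear term in the expansion of the count then drops out, and the fluctuations are governed by a quadratic form. He also notes that his kernel need not be positive semi-definite.

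We apply this idea to a deliberate bias in the distribution of the vertices, in place of a random fluctuation. The constant projection makes the uniform distribution a critical point of the crossing count, so that the effect of a small bias is decided by a quadratic form. We compute this form in section~\ref{sec:kernel}, and find negative directions in sections~\ref{sec:straight} and~\ref{sec:dense}. In the plane these directions push the vertices toward a family of parallel lines. In sections~\ref{sec:layers} and~\ref{sec:main} the vertices are placed exactly on such lines, and the crossings are counted in closed form. The proof of Theorem~\ref{theorem:main} uses only section~\ref{ssec:lln} and these last two sections.

\bigskip
\textbf{Standing Notation.} The letter $S$ denotes the Euclidean plane or the unit sphere, $d$ its distance function, and $dx$ its area measure. We write $\sn r=r$ in the plane and $\sn r=\sin r$ on the sphere, so that the area element in polar coordinates is $\sn r\,dr\,d\theta$. The mean of a function over the sphere, or of a periodic function over the plane, is denoted by $\langle\,\cdot\,\rangle$.

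\section{Crossing kernel}\label{sec:kernel}

All of our drawings are obtained by choosing vertices at random and joining them according to a fixed rule. In this section we reduce the crossing count to an integral, and expand that integral to second order about the uniform distribution.

\subsection{Law of large numbers}\label{ssec:lln}

\begin{definition}\label{definition:scheme}
A \emph{scheme} on $S$ consists of a locally finite, non-atomic Borel measure $\rho$, a symmetric Borel set $A\subset S\times S$, and a measurable choice of a simple path $c(x,x')=c(x',x)$ joining each pair $(x,x')\in A$ of distinct points. Each path consists of at most $q$ minimizing geodesic segments, where $q$ is fixed. We require that for $\rho$-almost every choice of the points,
\begin{enumerate}
\item[(a)] $c(x,x')$ does not pass through $y$; and
\item[(b)] $c(x,x')$ and $c(y,y')$ meet only in transversal crossings interior to their segments.
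\end{enumerate}
The \emph{crossing kernel} $H(x,x';y,y')$ is the number of these crossings when both pairs are in $A$, and is $0$ otherwise.
\end{definition}

If $\rho$ is finite, set
\begin{equation}\label{eq:VEX}
V=\rho(S),\qquad E=\frac12\int \mathbf 1_A\,d\rho^{2},\qquad
X=\frac18\int H\,d\rho^{4}.
\end{equation}
The factors $1/2$ and $1/8$ convert ordered tuples of points into edges and unordered pairs of edges.

\begin{lemma}\label{lemma:lln}
Given a scheme with $0<V<\infty$, there are graphs with $N$ vertices and $(E/V^2+o(1))N^2$ edges that have plane drawings with at most $(X/V^4+o(1))N^4$ crossings, as $N\to\infty$. If $S$ is the plane and $q=1$, the edges can be taken straight.
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_N$ independently with law $\rho/V$, and draw $c(x_i,x_j)$ whenever $(x_i,x_j)\in A$. The number of edges, and the number of crossings between edges with no common endpoint, are
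\[
\frac12\sum \mathbf 1_A(x_i,x_j)\qquad\text{and}\qquad
\frac18\sum H(x_i,x_j;x_k,x_l),
\]
where the sums run over distinct indices. These are $U$-statistics \cite{hoeffding} with bounded kernels. Two terms are independent unless they share an index, so after division by $N^2$ and $N^4$ the variances are $O(1/N)$. Hence the normalized sums converge in probability to $E/V^2$ and $X/V^4$.

Fix a typical sample, and move the vertices and the corners of the paths slightly into general position. By (a) and (b), this does not change the number of crossings between edges with no common endpoint. There are $O(N^3)$ pairs of edges with a common endpoint, and each now has $O(1)$ crossings. A drawing on the sphere is carried to the plane by stereographic projection.
\end{proof}

Call a scheme in the plane \emph{periodic} if it is invariant under a lattice of translations and its paths have bounded diameter. For such a scheme, define $V,E,X$ by \eqref{eq:VEX} with the first variable restricted to a fundamental parallelogram. By invariance, it makes no difference which variable is restricted.

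\begin{proposition}\label{proposition:transfer}
For every periodic scheme with $E>0$, in the midrange limit,
\[
\limsup\frac{\kappa(n,e)\,n^2}{e^3}\le\frac{XV^2}{E^3}.
\]
If $q=1$, the same is true of $\bar\kappa$.
\end{proposition}

\begin{proof}
Restrict $\rho$ to an $m\times m$ block of fundamental parallelograms. The resulting finite scheme has $V_m=m^2V$, $E_m=m^2E+O(m)$ and $X_m\le m^2X$. Fix a large $m$ and a small $\delta>0$, and put
\[
\alpha=E_m/V_m^2,\qquad \beta=X_m/V_m^4,\qquad
N=\lceil (1+\delta)e/(\alpha n)\rceil .
\]
In the midrange limit $N\to\infty$ and $N/n\to0$. Place $\lfloor n/N\rfloor$ copies of the drawing from Lemma~\ref{lemma:lln} side by side, and add isolated vertices to make $n$ in all. The graph has $(\alpha+o(1))Nn$ edges, which is eventually more than $e$. It has at most $(\beta+o(1))N^3n$ crossings. The upper limit is therefore at most
\[
(1+\delta)^3\beta/\alpha^3=(1+\delta)^3X_mV_m^2/E_m^3 .
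\]
Let $\delta\to0$ and then $m\to\infty$.
\end{proof}

The ratio $XV^2/E^3$ is unchanged when $V,E,X$ are divided by a common factor, so these quantities may also be taken per unit area.

\subsection{Hoeffding projections}\label{ssec:projections}
Fix $t>0$, with $t<\pi$ on the sphere. In a \emph{threshold scheme}, $A$ is the set of pairs at distance at most $t$, and $c(x,x')$ is the shortest geodesic. Until the end of section~\ref{sec:dense}, $H$ denotes the kernel of this rule. Set
\[
k(s)=\mathbf 1_{\{s\le t\}}\int_s^t\sn r\,dr,\qquad
g(s)=\frac{k(s)}{\sn s},\qquad
\lambda=\int_0^t r\sn r\,dr .
\]
There are two ways to integrate out two of the four variables of $H$. The first gives Crofton's formula, which is also the content of \cite[Lemma 2.2]{lalley}.

\begin{lemma}\label{lemma:crofton}
If $d(x,x')\le t$, then $\iint H(x,x';y,y')\,dy\,dy'=4\lambda\,d(x,x')$. Consequently, the Hoeffding projection of $H$ onto a single variable is constant:
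\[
\iiint H(x,x';y,y')\,dx'\,dy\,dy'=8\pi\lambda^2 .
\]
\end{lemma}

\begin{proof}
Write $y'$ in polar coordinates $(r,\theta)$ about $y$, and fix $r\le t$. A segment of length $r$ that crosses $c(x,x')$ is determined by the position $w$ of the crossing along $c(x,x')$, the crossing angle $\psi\in[0,2\pi)$, and the distance $s\in[0,r]$ from $y$ to the crossing. The measure $dy\,d\theta$ is invariant under the geodesic flow, so in these coordinates it is $|\sin\psi|\,dw\,d\psi\,ds$. Its total mass is $4r\,d(x,x')$. Integration against $\sn r\,dr$ gives the first formula, and integration over $x'$ gives the second.
\end{proof}

The second way is to fix one endpoint of each edge. For $0<r=d(x,y)$, with $r<\pi$ on the sphere, define
\[
\Phi(r)=\iint H(x,x';y,y')\,dx'\,dy' .
\]
This function is bounded by $(2\pi k(0))^2$, and vanishes for $r>2t$.

\begin{lemma}\label{lemma:Phi}
Let $\Delta_r$ be the set of pairs $(s,s')$ such that $|s-s'|<r<s+s'$ and, on the sphere, also $r+s+s'<2\pi$. Then
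\begin{align}
\Phi(r)&=\int_S g(d(x,z))\,g(d(y,z))\,|\sin\angle xzy|\,dz \label{eq:Phi-z}\\
&=2\iint_{\Delta_r}g(s)g(s')\,ds\,ds' .\label{eq:Phi-s}
\end{align}
\end{lemma}

\begin{proof}
For $z$ off the complete geodesic through $x$ and $y$, let $(s,\theta)$ and $(s',\theta')$ be its polar coordinates about $x$ and about $y$. The angles $\theta,\theta'$ determine $z$. Edges leaving $x$ and $y$ in these directions cross exactly when their lengths lie in $(s,t]$ and $(s',t]$. Thus
\[
\Phi(r)=\iint k(s)k(s')\,d\theta\,d\theta',
\]
the integral being over the pairs of angles that arise from some $z$.

The gradients of $s$ and $s'$ are unit vectors making the angle $\angle xzy$. The gradients of $\theta$ and $\theta'$ are obtained from them by rotating through a right angle and dividing by $\sn s$ and $\sn s'$. Hence
\[
\sn s\,\sn s'\,d\theta\,d\theta'=|\sin\angle xzy|\,dz=ds\,ds' .
\]
Both formulas follow, since $z\mapsto(s,s')$ is two-to-one onto $\Delta_r$.
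\end{proof}

\subsection{The second variation}\label{ssec:variation}
Let $f$ be a smooth function with $\langle f\rangle=0$, periodic if $S$ is the plane. For a bounded function $\Psi$ of the distance, with bounded support, put
\[
Q_f(\Psi)=\Bigl\langle f(x)\int_S\Psi(d(x,y))f(y)\,dy\Bigr\rangle .
\]

\begin{proposition}\label{proposition:variation}
Consider the threshold scheme with $d\rho=(1+\varepsilon f)\,dx$, where $\varepsilon$ is small. Per unit area, $V=1$ and
\begin{equation}\label{eq:expansion}
E=\pi k(0)+\varepsilon^2E_2,\qquad
X=\pi\lambda^2+\varepsilon^2X_2+O(\varepsilon^3),
\end{equation}
where
\begin{equation}\label{eq:K}
X_2-2\lambda tE_2=Q_f(K),\qquad K(r):=\tfrac12\Phi(r)-\lambda\,(t-r)_+ .
\end{equation}
For fixed $f$, the coefficients $E_2,X_2$ are continuous in $t$, and the error term is locally uniform in $t$.
\end{proposition}

\begin{proof}
Expand the product measures in \eqref{eq:VEX} in powers of $\varepsilon$. The constant terms are $\pi k(0)$ and, by Lemma~\ref{lemma:crofton}, $\pi\lambda^2$. The projections of $\mathbf 1_A$ and $H$ onto one variable are constant, so the linear terms are multiples of $\langle f\rangle=0$.

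A quadratic term of $X$ comes from a choice of two of the four variables. In two of the six choices they are the ends of one edge, and in the other four they belong to different edges. Therefore
\[
E_2=\tfrac12Q_f(\mathbf 1_{\{r\le t\}}),\qquad
X_2=\lambda\,Q_f(r\mathbf 1_{\{r\le t\}})+\tfrac12Q_f(\Phi),
\]
which gives \eqref{eq:K}. The last assertions follow from dominated convergence and the boundedness of $f$.
\end{proof}

The multiplier $2\lambda t$ in \eqref{eq:K} is the ratio of the $t$-derivatives of $\pi\lambda^2$ and $\pi k(0)$. Thus $Q_f(K)$ measures the change in the crossing count when the number of edges is held fixed.

We shall test $K$ on eigenfunctions of the Laplacian. If $P(r)$ is a smooth radial eigenfunction, so that $(P'\sn)'=-\nu P\sn$ with $\nu>0$, then two integrations by parts give
\begin{equation}\label{eq:cone}
\int_0^t(t-r)P(r)\sn r\,dr
=-\frac1\nu\Bigl(P(t)\sn t-\int_0^tP(r)\sn' r\,dr\Bigr).
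\end{equation}

\subsection{Instability: heuristics}\label{ssec:heuristics}
There is a simple reason to expect $Q_f(K)$ to take negative values. Regarded as a function on the surface, $(t-r)_+$ has a conical point at $r=0$ and a crease along the circle $r=t$. At frequency $\omega$, the conical point contributes a term of order $\omega^{-3}$ to the Fourier transform. The crease contributes an \emph{oscillating} term of the larger order $\omega^{-5/2}$. This is the classical reason that $(1-|x|)_+$ is not positive definite in the plane. The function $\Phi$ is obtained by further averaging, so it should have no crease with which to cancel this term. The next two sections confirm this.

A similar mechanism is known in statistical physics: particles with a bounded pair potential tend to form periodic clusters when the Fourier transform of the potential changes sign \cite{likos}.

\section{Proof of Theorem \ref{theorem:straight}}\label{sec:straight}

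Let $S$ be the plane and $t=1$, so that $k(s)=(1-s^2)_+/2$ and $\lambda=1/3$. Take $f(x)=\sqrt2\cos\omega x_1$, where $x_1$ is the first coordinate of $x$. Then $\langle f^2\rangle=1$ and
\[
Q_f(\Psi)=2\pi\int_0^\infty\Psi(r)J_0(\omega r)\,r\,dr ,
\]
where $J_0$ is the Bessel function. Recall that
\begin{equation}\label{eq:bessel}
J_0(\omega)=\sqrt{2/(\pi\omega)}\,\cos(\omega-\pi/4)+O(\omega^{-3/2})
\qquad\text{as }\omega\to\infty .
\end{equation}

\begin{lemma}\label{lemma:Phi-plane}
$Q_f(\Phi)=O(\omega^{-3}\log\omega)$ as $\omega\to\infty$.
\end{lemma}

\begin{proof}
Substitute \eqref{eq:Phi-z} in the definition of $Q_f(\Phi)$. By periodicity we may take the mean over $z$ instead of $x$, and then write $x$ and $y$ in polar coordinates about $z$. With $e_\theta=(\cos\theta,\sin\theta)$, this gives
\[
Q_f(\Phi)=\Bigl\langle\int_0^{2\pi}\!\!\int_0^{2\pi}
B(z,\theta)B(z,\theta')\,|\sin(\theta-\theta')|\,d\theta\,d\theta'\Bigr\rangle,
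\]
where $B(z,\theta)=\int_0^1k(s)f(z+se_\theta)\,ds$. Since $|\sin|$ has period $\pi$, we may replace $B(z,\theta)$ by
\[
\tfrac12\bigl(B(z,\theta)+B(z,\theta+\pi)\bigr)=f(z)\,b(\omega\cos\theta),
\]
where
\[
b(u)=\int_0^1k(s)\cos us\,ds=\frac{\sin u-u\cos u}{u^3}=O\Bigl(\frac1{1+u^2}\Bigr).
\]
Now $|\sin(\theta-\theta')|\le|\cos\theta|+|\cos\theta'|$, so
\[
|Q_f(\Phi)|\le2\int_0^{2\pi}|b(\omega\cos\theta)|\,d\theta
\int_0^{2\pi}|b(\omega\cos\theta)\cos\theta|\,d\theta .
\]
The first integral is $O(\omega^{-1})$ and the second is $O(\omega^{-2}\log\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:straight}]
Apply \eqref{eq:cone} with $P(r)=J_0(\omega r)$ and $\nu=\omega^2$. By \eqref{eq:bessel} the improper integral of $J_0$ over $[0,\infty)$ converges, so $\int_0^1J_0(\omega r)\,dr=O(\omega^{-1})$. Together with Lemma~\ref{lemma:Phi-plane}, this yields
\[
Q_f(K)=\frac{2\pi}{3}\,\frac{J_0(\omega)}{\omega^2}+O(\omega^{-3}\log\omega).
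\]
By \eqref{eq:bessel}, the right side is negative for $\omega=5\pi/4+2\pi m$ when the integer $m$ is large. Fix such an $\omega$.

The constant terms in \eqref{eq:expansion} are $E_0=\pi/2$ and $X_0=\pi/9$. Since $3X_0/E_0=2/3=2\lambda t$, Proposition~\ref{proposition:variation} gives
\[
\frac{XV^2}{E^3}=\frac{8}{9\pi^2}+\frac{8}{\pi^3}\,Q_f(K)\,\varepsilon^2+O(\varepsilon^3).
\]
For small $\varepsilon>0$ this is less than $8/(9\pi^2)$. The scheme is periodic and its edges are straight, so Proposition~\ref{proposition:transfer} applies.
\end{proof}

\section{Proof of Theorem \ref{theorem:dense}}\label{sec:dense}

Let $S$ be the sphere and $0<t<\pi$, so that $k(s)=(\cos s-\cos t)_+$ and $\lambda=\sin t-t\cos t$. Take for $f$ a real spherical harmonic of degree $\ell\ge1$ with $\langle f^2\rangle=1$. By the Funk--Hecke formula,
\[
Q_f(\Psi)=2\pi\int_0^\pi\Psi(r)P_\ell(\cos r)\sin r\,dr,
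\]
where $P_\ell$ is the Legendre polynomial. The function $P(r)=P_\ell(\cos r)$ satisfies $(P'\sin)'=-\nu P\sin$ with $\nu=\ell(\ell+1)$.

We need two classical estimates \cite[Theorems 7.3.3 and 8.21.2]{szego}. First, $|P_\ell(\cos r)|\le(\ell\sin r)^{-1/2}$ for $0<r<\pi$. Second, uniformly on compact subsets of $(0,\pi)$,
\begin{equation}\label{eq:laplace}
P_\ell(\cos r)=\Bigl(\frac{2}{\pi\ell\sin r}\Bigr)^{1/2}
\cos\bigl((\ell+\tfrac12)r-\tfrac\pi4\bigr)+O(\ell^{-3/2}).
\end{equation}
It follows that
\begin{equation}\label{eq:RL}
\int_0^\pi u(r)P_\ell(\cos r)\,dr=o(\ell^{-1/2})
\qquad\text{for every } u\in L^3(0,\pi).
\end{equation}
Indeed, $u(r)(\sin r)^{-1/2}$ is integrable by H\"older's inequality. The first estimate therefore controls the contribution from small neighborhoods of $0$ and $\pi$, while \eqref{eq:laplace} and the Riemann--Lebesgue lemma control the rest.

\begin{lemma}\label{lemma:Phi-sphere}
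$Q_f(\Phi)=o(\ell^{-5/2})$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
We first compute the sine coefficients of $\Phi$. For fixed $s,s'\in(0,\pi)$, the condition $(s,s')\in\Delta_r$ says that $r$ lies between $|s-s'|$ and $\min(s+s',2\pi-s-s')$. The integral of $\sin mr$ over this interval is $2m^{-1}\sin ms\sin ms'$. Since $g\ge0$ and $\Phi$ is bounded, Fubini's theorem applies to \eqref{eq:Phi-s} and gives
\[
\int_0^\pi\Phi(r)\sin mr\,dr=\frac{4g_m^2}{m},
\qquad g_m:=\int_0^\pi g(s)\sin ms\,ds .
\]
The function $g(s)-\frac12k(0)\cot(s/2)$ equals $(\frac12k(0)-1)\tan(s/2)$ on $(0,t]$, and equals $-\frac12k(0)\cot(s/2)$ on $[t,\pi)$. It is continuous and piecewise smooth, and it tends to $0$ at both ends, so its sine coefficients are $O(m^{-2})$. Moreover, for all $m\ge1$,
\[
\int_0^\pi\cot(s/2)\sin ms\,ds=\pi,\qquad
\int_0^\pi(\pi-r)\sin mr\,dr=\frac{\pi}{m}.
\]
Hence $g_m=\frac\pi2k(0)+O(m^{-2})$, and almost everywhere
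\begin{equation}\label{eq:sine}
\Phi(r)=\pi k(0)^2(\pi-r)+\sum_{m\ge1}c_m\sin mr,\qquad c_m=O(m^{-3}).
\end{equation}
The sequence $m^2c_m$ is in $\ell^{3/2}$. By the Hausdorff--Young inequality, the right side of \eqref{eq:sine} has its second derivative in $L^3(0,\pi)$. We may therefore integrate by parts twice, and the boundary terms vanish because of the factor $\sin r$:
\[
Q_f(\Phi)=-\frac{2\pi}{\ell(\ell+1)}\int_0^\pi\bigl(\Phi'(r)\sin r\bigr)'P_\ell(\cos r)\,dr .
\]
The lemma now follows from \eqref{eq:RL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:dense}]
By \eqref{eq:cone}, \eqref{eq:RL} and Lemma~\ref{lemma:Phi-sphere},
\[
Q_f(K)=\frac{2\pi\lambda\sin t}{\ell(\ell+1)}\,P_\ell(\cos t)+o(\ell^{-5/2}).
\]
Because $0<t<\pi$, the bounded sequence $\cos((\ell+\frac12)t-\frac\pi4)$ has Ces\`aro mean $0$ and mean square $1/2$. Its lower limit is therefore negative. Since $\lambda>0$, formula \eqref{eq:laplace} shows that $Q_f(K)<0$ for some $\ell$. Fix this $\ell$ and the function $f$.

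Choose $\delta>0$ so small that $Q_f(K)+2\lambda t\delta<0$, and define $\beta$ by $\pi\beta\sin t+E_2=\delta$. Consider the scheme with density $1+\varepsilon f$ and threshold $t+\beta\varepsilon^2$. The $t$-derivatives of $k(0)$ and $\lambda$ are $\sin t$ and $t\sin t$. Hence, by Proposition~\ref{proposition:variation}, per unit area,
\begin{align*}
E&=\pi(1-\cos t)+\delta\varepsilon^2+o(\varepsilon^2),\\
X&=\pi\lambda^2+\bigl(Q_f(K)+2\lambda t\delta\bigr)\varepsilon^2+o(\varepsilon^2).
\end{align*}
Fix $\varepsilon>0$ so small that $E>\pi(1-\cos t)$ and $X<\pi\lambda^2$. The sphere has area $4\pi$, so Lemma~\ref{lemma:lln} provides $n$-vertex drawings with $(E/4\pi+o(1))n^2$ edges and at most $(X/(4\pi)^3+o(1))n^4$ crossings. Since $E/4\pi>p/2$ and $X/(4\pi)^3<\lambda^2/(64\pi^2)$, the theorem follows.
\end{proof}

\begin{remark}
At $t=\pi$ the crease disappears. The series in \eqref{eq:sine} then vanishes, and $K(r)=\pi(\pi-r)$. This is proportional to the area common to two hemispheres whose centers are at distance $r$, so it is positive semi-definite. The argument therefore gives no improvement for the complete graph.
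\end{remark}

\section{Layered drawings}\label{sec:layers}

The perturbation in section~\ref{s}\kern0pt{}3 has small amplitude and gives no explicit bound. We now put all of the vertices on parallel lines, and allow the edges to bend where they cross these lines.

\subsection{The construction}
Let $\rho$ be length measure on the union of the lines $\mathbb R\times\{h\}$, $h\in\mathbb Z$. The strip $\mathbb R\times[h,h+1]$ has \emph{parity} $0$ or $1$ according as $h$ is even or odd. Two distinct lines form a pair of \emph{type} $\bj=(j_0,j_1)$ if there are $j_0$ even strips and $j_1$ odd strips between them. Necessarily $|j_0-j_1|\le1$. Up to vertical translation by $2$, the number of pairs of lines of type $\bj$ is
\[
m_{\bj}=2\quad\text{if } j_0=j_1,\qquad m_{\bj}=1\quad\text{otherwise}.
\]

The data for the construction are:
\begin{itemize}
\item two continuous, odd, nondecreasing, piecewise linear functions $\xi_0,\xi_1$ on an interval $[-U,U]$;
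\item a finite list of types $\bj$, each with a \emph{cutoff} $u_{\bj}\in(0,U]$; and
\item a number $a>0$.
\end{itemize}
Put $D_{\bj}=j_0\xi_0+j_1\xi_1$. There are two kinds of edges.

\emph{Rising edges.} Take two points on a pair of lines whose type $\bj$ is in the list. Join them if the abscissa of the upper point minus that of the lower point equals $D_{\bj}(u)$ for some $|u|\le u_{\bj}$. The path crosses each strip of parity $i$ between them in a segment of horizontal displacement $\xi_i(u)$. By monotonicity, the path does not depend on the choice of $u$.

\emph{Tents.} Join two points on the same line if their distance is at most $a$. The path lies in the even strip adjacent to the line, and consists of two segments of slopes $\pm\delta$. Here $\delta>0$ is fixed, with $\delta a<1$ and $\delta\xi_0(U)<1$.

\smallskip
Each line carries tents on one side only, as in Hill's drawing of the complete graph on two circles \cite{harary-hill}. An odd strip, together with the tents on its two boundary lines, is an unrolled form of that drawing.

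These rules define a scheme, periodic under the lattice $\mathbb Z\times2\mathbb Z$. Condition (a) of Definition~\ref{definition:scheme} holds because a path meets the lines in finitely many points. For (b), note that no segment is horizontal. So when one path is translated horizontally, an endpoint or corner of either path lies on the other for only finitely many translations.

\subsection{The crossing count}
For $i=0,1$ and $0\le u\le U$, define the \emph{flux}
\begin{equation}\label{eq:flux}
G_i(u)=\sum_{\bj}m_{\bj}\,j_i\,D_{\bj}\bigl(\min(u,u_{\bj})\bigr),
\end{equation}
and extend $G_i$ to an odd function.

\begin{proposition}\label{proposition:layers}
The layered scheme has $V=2$,
\begin{equation}\label{eq:E-layers}
E=2a+2\sum_{\bj}m_{\bj}D_{\bj}(u_{\bj}),
\end{equation}
and
\begin{equation}\label{eq:X-layers}
X=2\sum_{i=0}^1\int_0^U\bigl(G_i(U)^2-G_i(u)^2\bigr)\,d\xi_i(u)+2a^2G_0(U)+\frac23a^3 .
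\end{equation}
\end{proposition}

\begin{proof}
A period consists of a unit length of two lines and two strips. Per unit length, each line carries tents of total mass $a$, and each pair of lines of type $\bj$ carries rising edges of total mass $2D_{\bj}(u_{\bj})$. This gives $V$ and $E$. The crossings fall into three classes.

\emph{Two rising edges.} Fix a strip of parity $i$. It lies between exactly $m_{\bj}j_i$ pairs of lines of type $\bj$. For each such pair, the edges are distributed according to $dx\,dD$, where $x$ is the abscissa of the lower endpoint and $D$ is the total displacement. The abscissa at which an edge enters or leaves our strip differs from $x$ by a function of $D$ alone. Hence the segments in the strip are distributed according to $dx\,\mu(dw)$. Here $x$ now denotes the abscissa of either chosen end of the segment, $w$ is its displacement, and $\mu$ is the image of the Stieltjes measure $dG_i$ under $\xi_i$. The measure $\mu$ is symmetric and has mass $2G_i(U)$.

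Segments with displacements $w$ and $w'$ cross when their horizontal offset lies in a certain interval of length $|w-w'|$. The mass of crossings per unit length of the strip is therefore
\[
\frac12\iint|w-w'|\,\mu(dw)\mu(dw')=\int_{\mathbb R}\mu(-\infty,w]\;\mu(w,\infty)\,dw .
\]
The integrand on the right vanishes for $|w|>\xi_i(U)$. If $w=\xi_i(u)$, and $w$ is not one of the finitely many values at which $\xi_i$ is flat, then the integrand equals $(G_i(U)+G_i(u))(G_i(U)-G_i(u))$. This gives the $i$th integral term of \eqref{eq:X-layers}.

\emph{A tent and a rising edge.} The segments in an even strip are steeper than the sides of a tent, because $\delta\xi_0(U)<1$. Such a segment crosses a tent once if its end on the tent's line lies between the endpoints of the tent, and otherwise does not cross it. The two lines of a period thus contribute
\[
2\int_0^a2G_0(U)\,l\,dl=2a^2G_0(U).
\]

\emph{Two tents.} Tents have height less than $1/2$, so tents on different lines are disjoint. Two tents on the same line, with four distinct endpoints, cross once if their endpoints alternate and are otherwise disjoint. For tents of widths $l$ and $l'$, the offsets at which the endpoints alternate have measure $2\min(l,l')$. The two lines contribute
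\[
2\cdot\frac12\int_0^a\!\!\int_0^a2\min(l,l')\,dl\,dl'=\frac23a^3 . \qedhere
\]
\end{proof}

\begin{remark}\label{remark:balance}
The counterpart of Lemma~\ref{lemma:crofton} in a strip is the function $w\mapsto\int|w-w'|\,\mu(dw')$, which counts the crossings of a segment of displacement $w$ with the rising edges. Its derivative at $w=\xi_i(u)$ is $2G_i(u)$. So when $G_0(u)=G_1(u)$, an edge gains nothing, to first order, by moving part of its displacement from one strip to another. The data below were chosen to have this property for every edge that spans more than one strip. The remark explains the choice, but is not used in the proof.
\end{remark}

\section{Proof of Theorem \ref{theorem:main}}\label{sec:main}

Take $U=7$, $a=80$ and $\delta=1/100$. Let $\xi_0,\xi_1$ vanish at $0$ and be linear between consecutive integers, with the values in the table below. There are seven types, one for each integer cutoff.
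\[
\begin{array}{c|rrrrrrr}
u&1&2&3&4&5&6&7\\ \hline
\xi_0(u)&23&25&28&61&66&80&80\\
\xi_1(u)&0&2&5&5&10&24&79\\ \hline
\text{type }\bj\text{ with }u_{\bj}=u&(2,3)&(2,2)&(2,1)&(1,2)&(1,1)&(1,0)&(0,1)\\
m_{\bj}&1&2&1&1&2&1&1\\
D_{\bj}(u_{\bj})&46&54&61&71&76&80&79\\ \hline
G_0(u)&460&520&562&694&719&733&733\\
G_1(u)&460&520&562&694&719&733&788
\end{array}
\]
The last two rows are computed from \eqref{eq:flux}. For example, at $u=3$ the seven numbers $D_{\bj}(\min(u,u_{\bj}))$ are $46,54,61,38,33,28,5$, so that
\begin{align*}
G_0(3)&=2\cdot46+4\cdot54+2\cdot61+38+2\cdot33+28=562,\\
G_1(3)&=3\cdot46+4\cdot54+61+2\cdot38+2\cdot33+5=562 .
\end{align*}
By \eqref{eq:E-layers},
\[
E=2\,(80+46+108+61+71+152+80+79)=2\cdot677 .
\]

It remains to evaluate \eqref{eq:X-layers}. On each interval $[u-1,u]$ the functions $G_i$ and $\xi_i$ are linear. Moreover $G_0=G_1$ on $[0,6]$, and $\xi_0$ is constant on $[6,7]$. Hence, for both values of $i$,
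\[
3\int_{u-1}^uG_i^2\,d\xi_i=q_u\,\Delta\xi_i(u),
\]
where $\Delta\xi_i(u)=\xi_i(u)-\xi_i(u-1)$ and
\[
q_u=G_1(u-1)^2+G_1(u-1)G_1(u)+G_1(u)^2 .
\]
The values are as follows.
\[
\begin{array}{c|r|rr|rr}
u&q_u&\Delta\xi_0&q_u\Delta\xi_0&\Delta\xi_1&q_u\Delta\xi_1\\ \hline
1&211\,600&23&4\,866\,800&0&0\\
2&721\,200&2&1\,442\,400&2&1\,442\,400\\
3&878\,484&3&2\,635\,452&3&2\,635\,452\\
4&1\,187\,508&33&39\,187\,764&0&0\\
5&1\,497\,583&5&7\,487\,915&5&7\,487\,915\\
6&1\,581\,277&14&22\,137\,878&14&22\,137\,878\\
7&1\,735\,837&0&0&55&95\,471\,035\\ \hline
\text{sum}&&80&77\,758\,209&79&129\,174\,680
\end{array}
\]
Consequently,
\begin{align*}
\tfrac32X&=(3\cdot733^2\cdot80-77\,758\,209)+(3\cdot788^2\cdot79-129\,174\,680)\\
&\qquad+(3\cdot80^2\cdot733+80^3)\\
&=51\,191\,151+17\,989\,048+14\,585\,600\\
&=83\,765\,799 .
\end{align*}
Thus $X=2\cdot27\,921\,933$. Since $V=2$ and $E=2\cdot677$, Proposition~\ref{proposition:transfer} and \eqref{eq:pst} give
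\[
C\le\frac{XV^2}{E^3}=\frac{27\,921\,933}{677^3}
=\frac{27\,921\,933}{310\,288\,733}=0.0899869\ldots .
\]
This is less than $0.08999$. Finally, $\pi^2<9.87$ gives $8/(9\pi^2)>0.09$. \qed

\end{document}
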